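\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\pb}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\cK}{\mathcal K}
\newcommand{\iG}{\mathrm{Ga}^{-1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\osc}{osc}

\title{Space-time correlation in the inverse-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

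\begin{document}
\maketitle

\begin{abstract}
We consider two inverse-gamma polymers with a common starting point and arbitrary endpoints in the quadrant. We determine, up to constant factors, both the correlation of their free energies and the distance of this correlation from one. Basu, Sepp\"al\"ainen and Shen obtained such bounds for two endpoints on the diagonal. Our constants are uniform in both endpoints, up to and including the boundary of the quadrant, and uniform in the temperature down to zero. We also find the leading term, with a polynomial relative error, in every regime where the correlation tends to zero or to one. For endpoints in different directions, the covariance is asymptotic to the trigamma function of the difference of the two characteristic parameters. On the diagonal we identify the constants that accompany the exponents $1/3$ and $2/3$. The proofs rest on a mean-square comparison with Busemann functions.
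\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Universality in planar random growth}
Planar growth models, last-passage percolation (LPP) and directed polymers are expected to share the large-scale behavior predicted by Kardar, Parisi and Zhang (KPZ) \cite{KPZ}. At time $N$ the height, or free energy, fluctuates on the scale $N^{1/3}$ and is correlated over spatial distances of order $N^{2/3}$. Along a characteristic direction, correlation survives for times of order $N$. Most rigorous results on this picture concern exactly solvable models. We study the inverse-gamma polymer of Sepp\"al\"ainen \cite{Se}, a solvable lattice model at positive temperature.

\subsection{Methods}
Solvable models can be analyzed through exact formulas, through Gibbsian line ensembles, through percolation arguments based on tail estimates, or by coupling with a stationary version of the model. This paper takes the last route. The stationary polymers are realized by Busemann functions, so they all live in the same environment as the polymers under study. From integrable probability we borrow one qualitative fact, the log-concavity of the law of the free energy. A scaling limit is used only to evaluate the constants in Corollary \ref{cor:diag}.

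\subsection{The correlation problem}

\subsubsection{Prior results}
Ferrari and Spohn \cite{FS} predicted how the heights at times $r<N$ along one characteristic are correlated. For droplet initial data the correlation should be of order $(r/N)^{1/3}$ when $r\ll N$, and should differ from one by order $(1-r/N)^{2/3}$ when $r$ is close to $N$. In exponential LPP these exponents were proved by Basu and Ganguly \cite{BG} and by Ferrari and Occelli \cite{FO}. The latter work also gives the constant for nearby times, after passing to the scaling limit. Le Doussal \cite{LD} predicted the constant for distant times in terms of the maximum of an Airy process plus a Brownian motion. Corwin, Ghosal and Hammond \cite{CGH} proved the exponents for the KPZ equation. Other initial conditions are treated in \cite{BGZ,BS}.

The closest predecessor of this paper is the work of Basu, Sepp\"al\"ainen and Shen \cite{BSS}. For the inverse-gamma polymer at a fixed temperature, with endpoints $(r,r)$ and $(N,N)$, they prove both predictions up to constant factors when $r$ and $N-r$ exceed a constant.

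Spatial correlation has been studied separately. The covariance of the Airy$_2$ process decays like $x^{-2}$ \cite{Wi}, and that of the narrow wedge KPZ equation at a fixed time $t$ decays like $t/x$ \cite{GP}. Chen and Pu \cite{CP} bound the spatial decay at two fixed times for the flat KPZ fixed point. Two-point covariances are related to coalescence in \cite{RSZZ,GQX,ZR}.

\subsubsection{Our work: arbitrary endpoints}
We remove all restrictions on the endpoints. Theorems \ref{thm:cov} and \ref{thm:close} give the order of the covariance, and of one minus the correlation, by two formulas that cover temporal, spatial and mixed displacements at once. As far as we know, these bounds are new also for exponential LPP, to which they pass in the zero-temperature limit. Theorem \ref{thm:asy} and Corollary \ref{cor:diag} replace orders of magnitude by asymptotics.

The main tool is Proposition \ref{prop:loc}. It says that an increment of the free energy, in any space-time direction, agrees with a Busemann increment up to a small relative error in $L^2$. This is a mean-square form, uniform over all directions, of the local stationarity studied in \cite{BBS,RSS}. Near their common root, two polymers in nearby directions therefore see the same Busemann function. A translation argument shows that this shared contribution has a large variance. This gives the covariance lower bound without the barrier construction of \cite{BG,BSS}. For the upper bound we reveal the environment in dyadic regions, each of which is unlikely to be visited by one of the two polymers.

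\subsection{Organization of the paper}
Section \ref{sec:main} defines the model and states the results. Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:local} develops the local estimates. Theorems \ref{thm:cov} and \ref{thm:close} are proved in Sections \ref{sec:cov} and \ref{sec:close}, and the asymptotic results are completed in Section \ref{sec:asy}. Several estimates of Section \ref{sec:prelim} are known for directions away from the axes. We need them uniformly, and prove them in Appendix \ref{app}.

\section{Main results}\label{sec:main}

Let $\iG(s)$ be the law with density $\Gamma(s)^{-1}t^{-s-1}e^{-1/t}$ on $(0,\infty)$, and let $\{Y_x\}_{x\in\Z^2}$ be i.i.d.\ with law $\iG(\mu)$. The parameter $\mu$ acts as the temperature. For $x\le y$ coordinatewise, set
\[
Z_{x,y}=\sum_{\pi:x\to y}\ \prod_{z\in\pi}Y_z,\qquad F_{x,y}=\log Z_{x,y},
\]
where the sum runs over up-right paths and both endpoints are included. If $x\not\le y$, then $Z_{x,y}=0$. The polymer measure $Q_{x,y}$ gives each path a probability proportional to its weight. We root our polymers at $o=(1,1)$ and write $F_u=F_{o,u}$ for $u\in\N^2$, where $\N=\{1,2,\dots\}$.

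Let $\Psi_k=(\log\Gamma)^{(k+1)}$. For $x\in\Z^2$ and $\rho\in(0,\mu)$, define $M_x(\rho)=-x_1\Psi_0(\mu-\rho)-x_2\Psi_0(\rho)$. Its derivatives in $\rho$ are
\[
M_x'(\rho)=x_1\Psi_1(\mu-\rho)-x_2\Psi_1(\rho),\qquad
M_x''(\rho)=x_1|\Psi_2(\mu-\rho)|+x_2|\Psi_2(\rho)|.
\]
They serve as the space and time coordinates of $x$. The associated \emph{KPZ distance} is
\[
d_\rho(x)=|M_x'(\rho)|^{1/2}+|M_x''(\rho)|^{1/3}.
\]
For $u\in\N^2$, the \emph{characteristic parameter} $\rho_u$ is the unique zero of $M_u'$. It is an increasing function of $u_2/u_1$. The \emph{fluctuation scale} is $\sigma_u=M_u''(\rho_u)^{1/3}=d_{\rho_u}(u)$.

Fix any $\mu_0<\infty$. Throughout, $0<\mu\le\mu_0$, and the constants in the next three theorems depend only on $\mu_0$.

\begin{theorem}\label{thm:cov}
There are positive constants $c,C$ such that, for all $u,v\in\N^2$,
\[
\frac{c}{\big(|\rho_u-\rho_v|+\sigma_u^{-1}+\sigma_v^{-1}\big)^{2}}
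\le\Cov(F_u,F_v)\le
\frac{C}{\big(|\rho_u-\rho_v|+\sigma_u^{-1}+\sigma_v^{-1}\big)^{2}}.
\]
\end{theorem}

The case $u=v$ says that $\Var F_u$ is of order $\sigma_u^2$, so the theorem also gives the order of the correlation.

\begin{theorem}\label{thm:close}
There are positive constants $c,C$ such that, for all $u,v\in\N^2$,
\[
c\min\Big\{1,\frac{d_{\rho_u}(v-u)^2}{\sigma_u^2}\Big\}
\le 1-\Corr(F_u,F_v)\le
C\min\Big\{1,\frac{d_{\rho_u}(v-u)^2}{\sigma_u^2}\Big\}.
\]
\end{theorem}

To illustrate, fix $\mu$ and let the directions of $u$ and $v$ stay away from the axes. Suppose that $r=|u|\le N=|v|$ and that $\varphi$ is the angle between $u$ and $v$. Then the two theorems read
\[
\Corr(F_u,F_v)\asymp\frac{(r/N)^{1/3}}{(1+\varphi r^{1/3})^2},\qquad
1-\Corr(F_u,F_v)\asymp\min\Big\{1,\Big(\frac{N-r}{N}\Big)^{2/3}+\varphi N^{1/3}\Big\}.
\]
The main theorems of \cite{BSS} are the case where both endpoints are on the diagonal.

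The correlation is thus small only if the directions or the scales are well separated, and it is close to one only if the endpoints are close. To describe these three regimes we use the Busemann functions of \cite{GRSY},
\begin{equation}\label{buse}
B^\lambda(x,y)=\lim_{n\to\infty}(F_{x,v_n}-F_{y,v_n}),\qquad |v_n|\to\infty,\quad \rho_{v_n}\to\lambda\in(0,\mu).
\end{equation}
The limit exists almost surely. For $x\le y$ it is the free energy of a stationary polymer.

\begin{theorem}\label{thm:asy}
There is a constant $c>0$ such that the following statements hold for all $u,v\in\N^2$.
\begin{enumerate}[\rm(a)]
\item If $\eps=(\sigma_u^{-1}+\sigma_v^{-1})/|\rho_u-\rho_v|\le c$, then
\[\Cov(F_u,F_v)=\big(1+O(\eps^{1/3})\big)\,\Psi_1(|\rho_u-\rho_v|).\]
\item If $\eps=\sigma_u/\sigma_v\le c$, then
\[\Cov(F_u,F_v)=\big(1+O(\eps^{1/3})\big)\Cov\big(F_u,B^{\rho_v}(o,o+u)\big).\]
\item If $\eps=d_{\rho_u}(v-u)/\sigma_u\le c$, then
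\[1-\Corr(F_u,F_v)=\big(1+O(\eps^{1/3})\big)\frac{\Var B^{\rho_u}(u,v)}{2\Var F_u}.\]
\end{enumerate}
\end{theorem}

Let $\mathcal A$ be the Airy$_2$ process and $\mathcal B$ an independent standard two-sided Brownian motion. Put
\[
\chi=\mathcal A(0),\qquad \zeta=\max_{t\in\mathbb R}\{\mathcal A(t)-t^2+\sqrt2\,\mathcal B(t)\}.
\]
These variables have the GUE Tracy--Widom law and the Baik--Rains law, respectively.

\begin{corollary}\label{cor:diag}
Fix $\mu$, and let $r\to\infty$ and $N-r\to\infty$ at arbitrary rates. Then
\begin{align*}
\Corr(F_{(r,r)},F_{(N,N)})&\sim\frac{\Cov(\chi,\zeta)}{\Var\chi}\Big(\frac rN\Big)^{1/3}&&\text{if }r/N\to0,\\
1-\Corr(F_{(r,r)},F_{(N,N)})&\sim\frac{\Var\zeta}{2\Var\chi}\Big(\frac{N-r}N\Big)^{2/3}&&\text{if }r/N\to1.
\end{align*}
Both constants are positive.
\end{corollary}

\begin{remark}[The root weight]
In \cite{BSS} the weight of the root is omitted. This lowers every variance and covariance by $\Psi_1(\mu)$, and it lowers the determinant of the covariance matrix by $\Psi_1(\mu)\Var(F_u-F_v)$. On the diagonal, $\Var(F_u-F_v)=O((N-r)^{2/3})$ by Propositions \ref{prop:mom} and \ref{prop:loc}. Hence $\Corr$ and $1-\Corr$ change only by factors $1+O(r^{-2/3})$, and the corollary holds in that convention too.
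\end{remark}

\begin{remark}[Zero temperature]
As $\mu\to0$, the variables $\mu F_u$ converge jointly in law, with all moments, to the passage times of exponential LPP. The three theorems therefore hold for that model, with $\mu=1$ and with $\Psi_0(s)$ replaced by $-1/s$. In particular, the limit in Theorem \ref{thm:asy}(a) becomes $(\rho_u-\rho_v)^{-2}$, where $\rho_u=\sqrt{u_2}/(\sqrt{u_1}+\sqrt{u_2})$.
\end{remark}

\begin{remark}[Limitations]
Theorem \ref{thm:cov} cannot hold in this form uniformly as $\mu\to\infty$, since then $\Var F_o\sim\mu^{-1}$ while $\sigma_o^2\asymp\mu^{-4/3}$. We do not treat that weak-noise crossover. The error exponent $1/3$ is not optimized. We evaluate the universal constants only on the diagonal, where we can quote convergence to the Airy$_2$ process.
\end{remark}

\section{Preliminaries on the polymer model}\label{sec:prelim}

\subsection{Notation}
Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\mu_0$ and on the exponents $p,q,\gamma$ when these appear. A hypothesis such as $\eps\le c$ refers to a sufficiently small constant. We write $\|\cdot\|_p$ for the $L^p(\pb)$ norm, and set
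\[
\hat u=o+u,\qquad \cK_z=o+z+\Z_{\ge0}^2.
\]

Besides translations we use two symmetries. \emph{Transposition} exchanges the coordinates and replaces $\rho$ by $\mu-\rho$. It reverses the sign of $M'$ and preserves $M''$ and $d$. The \emph{reflection} $y\mapsto\hat u-y$ gives
\begin{equation}\label{refl}
(F_{u-x})_x\overset{d}{=}(F_{o+x,u})_x\qquad\text{jointly over $x$ with $u-x\in\N^2$.}
\end{equation}

Let $X\in L^2$ be a function of the weights and let $A\subset\Z^2$. Write $X^A$ for the value of $X$ after the weights in $A$ are independently resampled, and put
\[
\Delta_AX=\|X-X^A\|_2,\qquad \Pi_AX=\E[X\mid Y_y,\ y\in A]-\E X.
\]
For disjoint $A$ and $A'$, Jensen's inequality and the triangle inequality give
\begin{equation}\label{resamp}
\|\Pi_{A\cup A'}X-\Pi_{A'}X\|_2\le\Delta_AX\le2\sqrt{\Var X},\qquad
\Delta_{A\cup A'}X\le\Delta_AX+\Delta_{A'}X.
\end{equation}

\subsection{The characteristic direction and the KPZ distance}
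On $(0,\mu_0]$ we have
\begin{equation}\label{polyg}
|\Psi_0(s)|\lesssim s^{-1},\qquad\Psi_1(s)\asymp s^{-2},\qquad|\Psi_2(s)|\asymp s^{-3}.
\end{equation}
Whenever a parameter $\rho$ has been fixed, we abbreviate $M_x'=M_x'(\rho)$ and $M_x''=M_x''(\rho)$, and define
\[
\alpha=\Psi_1(\mu-\rho),\qquad\beta=\Psi_1(\rho),\qquad
\kappa^{-1}=|\Psi_2(\mu-\rho)|/\alpha+|\Psi_2(\rho)|/\beta.
\]
Thus $\kappa\asymp\rho\wedge(\mu-\rho)$ and $\alpha\vee\beta\asymp\kappa^{-2}$. We have $M_x'=\alpha x_1-\beta x_2$, and $\kappa M_x''$ is a convex combination of $\alpha x_1$ and $\beta x_2$. Consequently
\begin{equation}\label{coord}
|\alpha x_1-\kappa M_x''|\le|M_x'|,\qquad|\beta x_2-\kappa M_x''|\le|M_x'|.
\end{equation}
A lattice point at scale $H>0$ near the characteristic ray is
\[
w(H)=\big(\lfloor\kappa H^3/\alpha\rfloor,\lfloor\kappa H^3/\beta\rfloor\big).
\]

\begin{lemma}\label{lem:geo}
Let $\rho\in(0,\mu)$ and $x\in\Z^2$.
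\begin{enumerate}[\rm(a)]
\item The function $d_\rho$ is even and subadditive, and $d_\rho(x)^2\lesssim\alpha|x_1|+\beta|x_2|$. The right side equals $|M_x'|$ if $x_1x_2\le0$. If $x_1\ne0$ then $d_\rho(x)\gtrsim(\mu-\rho)^{-1}$, and if $x_2\ne0$ then $d_\rho(x)\gtrsim\rho^{-1}$. In particular, $d_\rho(x)\gtrsim1$ for $x\neq0$, and $\kappa d_\rho(x)\gtrsim1$ for $x\in\N^2$.
\item If $h\ge d_\rho(x)$, $\lambda\in(0,\mu)$ and $|\lambda-\rho|h\le c$, then $d_\lambda(x)\lesssim h$ and $|M_x(\lambda)-M_x(\rho)|\lesssim|\lambda-\rho|h^2$.
\item Let $\rho=\rho_u$, $H=\sigma_u$ and $d_\rho(x)\le cH$. Then $w=u-x$ lies in $\N^2$, and
\begin{equation}\label{aligned}
\sigma_w\asymp H,\qquad|\rho_w-\rho|\lesssim H^{-1},\qquad|M_w(\rho)-M_w(\rho_w)|\lesssim H.
\end{equation}
\item For all $H>0$, $d_\rho(w(H))\lesssim H$. There is a constant $C_1\ge1$ such that $w(H)\in\N^2$ when $\kappa H\ge C_1$. Whenever $w=w(H)$ lies in $\N^2$, it satisfies \eqref{aligned}.
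\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (a) follows from \eqref{polyg} and $|x_i|^{2/3}\le|x_i|$. For the lower bounds, note that there is no cancellation in $M_x'$ if $x_1x_2\le0$, and none in $M_x''$ otherwise.

In (b), part (a) shows that each factor $\Psi_1$ or $\Psi_2$ that multiplies a nonzero coordinate of $x$ varies by a bounded factor between $\rho$ and $\lambda$. If $x_1x_2\le0$, this gives $|M_x'(\cdot)|\lesssim h^2$ on that interval. Otherwise it gives $|M_x''(\cdot)|\lesssim h^3$, and integration yields $|M_x'(\cdot)|\lesssim h^2$ again. Both claims follow.

In (c) we have $\alpha u_1=\beta u_2=\kappa H^3$ and $\kappa H\gtrsim1$, so \eqref{coord} gives $|x_i|\le u_i/2$. In (d) we have $0\le M_w''\le H^3$ and
\[
|M_w'|\le\min\{\kappa H^3,\alpha\vee\beta\}\le(\kappa H^3)^{2/3}(\alpha\vee\beta)^{1/3}\lesssim H^2.
\]
Moreover, $w(H)\in\N^2$ exactly when $\kappa H^3\ge\alpha\vee\beta$.

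In both situations where \eqref{aligned} is claimed, we now know that $\alpha w_1\asymp\beta w_2\asymp\kappa H^3$ and $|M_w'|\lesssim H^2$. Thus $\alpha/\beta\asymp w_2/w_1=\Psi_1(\mu-\rho_w)/\Psi_1(\rho_w)$. By \eqref{polyg}, $\rho_w\asymp\rho$ and $\mu-\rho_w\asymp\mu-\rho$. Hence $M_w''(\cdot)\asymp H^3$ between $\rho$ and $\rho_w$, and two integrations give \eqref{aligned}.
\end{proof}

\subsection{Stationary inverse-gamma polymer}\label{sec:stat}
We quote the following properties of \eqref{buse}. The first three are from \cite{Se,GRSY}. The fourth is the two-direction case of the joint law in \cite[Section 4]{BFS}, written for the reflected lattice; see also \cite[Appendix B]{BuS}.
\begin{enumerate}[(B1)]
\item $B^\lambda$ is translation covariant and additive: $B^\lambda(x,y)+B^\lambda(y,z)=B^\lambda(x,z)$. The variable $B^\lambda(x,y)$ depends only on the weights $Y_z$ with $z\ge x$ or $z\ge y$. Also $e^{-B^\lambda(x,x+e_1)}+e^{-B^\lambda(x,x+e_2)}=Y_x^{-1}$.
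\item The increments of $B^\lambda$ along a down-right path are independent, with $e^{B^\lambda(x,x+e_1)}\sim\iG(\mu-\lambda)$ and $e^{B^\lambda(x,x+e_2)}\sim\iG(\lambda)$. Hence $\bar B^\lambda(x,y)=B^\lambda(x,y)-M_{y-x}(\lambda)$ has mean zero.
\item $B^\lambda(x,x+e_1)$ is nondecreasing in $\lambda$, and $B^\lambda(x,x+e_2)$ is nonincreasing.
\item Let $\lambda<\lambda'$. Take independent $U_i\sim\iG(\mu-\lambda)$ and $V_i\sim\iG(\mu-\lambda')$, $i\in\Z$, and put $T_i=\sum_{m\ge i}U_m\prod_{l=i}^{m-1}(U_l/V_l)$. Then $T_i\sim\iG(\lambda'-\lambda)$, and
\[
\big(e^{B^\lambda(ie_1,(i+1)e_1)},\,e^{B^{\lambda'}(ie_1,(i+1)e_1)}\big)_{i\in\Z}\overset d=\big(U_i,\,V_iT_i/T_{i+1}\big)_{i\in\Z}.
\]
\end{enumerate}

Let $Q_x^\lambda$ be the law of the Markov chain that starts at $x$ and steps from $y$ to $y+e_i$ with probability $Y_ye^{-B^\lambda(y,y+e_i)}$. An initial segment $x=x^0,\dots,x^n=y$ has probability
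\begin{equation}\label{pathprob}
e^{-B^\lambda(x,y)}\prod_{i<n}Y_{x^i}\quad\text{under }Q_x^\lambda,\qquad
e^{F_{y,u}-F_{x,u}}\prod_{i<n}Y_{x^i}\quad\text{under }Q_{x,u}.
\end{equation}
For horizontal increments we also allow $\lambda=0$. We set $B^0(y,y+e_1)=\log Y_y$ and let $Q^0_x$ take only $e_1$-steps. Property (B3) persists, by (B1). For vertical increments we use the transposed convention at $\lambda=\mu$.

Let $\sL_w$ be the event that the path meets $\{y:y_1<w_1,\ y_2\ge w_2\}$, and $\sR_w$ the event that it meets $\{y:y_1\ge w_1,\ y_2<w_2\}$. For an infinite path from $y\le u$, exactly one of $\sL_{\hat u}$ and $\sR_{\hat u}$ occurs. Put $I_k=e^{B^\lambda(\hat u-(k+1)e_1,\hat u-ke_1)}$, and define $J_k$ in the same way with $e_2$. By \eqref{pathprob},
\begin{equation}\label{bdry}
\begin{gathered}
Z_y^{\sL}=\sum_{k\ge0}Z_{y,u-ke_1}I_0\cdots I_k,\qquad Z_y^{\sR}=\sum_{k\ge0}Z_{y,u-ke_2}J_0\cdots J_k\\
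\text{satisfy}\qquad e^{B^\lambda(y,\hat u)}=Z_y^{\sL}+Z_y^{\sR},\qquad Q_y^\lambda(\sL_{\hat u})=Z_y^{\sL}e^{-B^\lambda(y,\hat u)}.
\end{gathered}
\end{equation}
The variables $I_k$, $J_k$ and $\{Y_z\}_{z\le u}$ are independent, by (B1) and (B2).

The next two lemmas are proved in Appendix \ref{app}. We use their transposes without further comment.

\begin{lemma}\label{lem:exit}
Let $L\ge0$.
\begin{enumerate}[\rm(a)]
\item For $0<\lambda<s<\mu$ and all $x,w\in\Z^2$, we have $\E Q_x^\lambda(\sL_w)\le\exp\{c(s-\lambda)^2M_{w-x}'(s)\}$.
\item If $w-x\in\N^2$, $h\ge d_\lambda(w-x)$ and $k\Psi_1(\mu-\lambda)\ge Lh^2$, then $\E Q_x^\lambda(\sL_{w-ke_1})\le Ce^{-cL}$.
\item If $u\in\N^2$, $d_{\rho_u}(y-o)\le c\sigma_u$ and $\lambda=(\rho_u-L/\sigma_u)\vee0$, then $\E Q_y^\lambda(\sL_{\hat u})\le Ce^{-cL}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:comp}
Let $\lambda\in(0,\mu)$, and let $y\le y'\le u$ with $y$ and $y'$ on the same row. Then
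\begin{equation}\label{sandwich}
B^\lambda(y,y')+\log Q_y^\lambda(\sR_{\hat u})\le F_{y,u}-F_{y',u}\le B^\lambda(y,y')-\log Q_{y'}^\lambda(\sL_{\hat u}),
\end{equation}
and $Q_y^\lambda(\sL_{\hat u})\ge Q_{y'}^\lambda(\sL_{\hat u})$. The lower bound in \eqref{sandwich} also holds for $\lambda=0$. If a set $A$ is closed under adding $-e_1$ and $e_2$, then
\begin{equation}\label{domin}
Q_{y,u}(\pi\text{ meets }A)\le Q_y^\lambda(\pi\text{ meets }A)+Q_y^\lambda(\sR_{\hat u}).
\end{equation}
\end{lemma}

\subsection{Free energy estimates}
The following moment bounds are also proved in Appendix \ref{app}.

\begin{proposition}\label{prop:mom}
For $p\ge1$, $u\in\N^2$, $x\in\Z^2$, $\rho\in(0,\mu)$ and $H>0$,
\begin{enumerate}[\rm(a)]
\item $\|F_u-M_u(\rho_u)\|_p\lesssim\sigma_u$;
\item $\|\bar B^\rho(0,x)\|_p\lesssim d_\rho(x)$;
\item $\big\|\max_{y:\,d_\rho(y)\le H}|\bar B^\rho(0,y)|\big\|_p\lesssim H$.
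\end{enumerate}
\end{proposition}

\section{Local fluctuations}\label{sec:local}

\subsection{Local stationarity in mean square}
We first compare two Busemann functions along a row.

\begin{lemma}\label{lem:two}
Let $0\le\lambda<\lambda'<\mu$ and $k\ge0$. Suppose that $k\Psi_1(\mu-\lambda')\le H^2$ and $\delta=(\lambda'-\lambda)H\le1$. Then, for $p\ge1$ and $0<\gamma<1/p$,
\[
\|B^{\lambda'}(0,ke_1)-B^\lambda(0,ke_1)\|_p\lesssim H\delta^\gamma.
\]
\end{lemma}

\begin{proof}
The difference is nonnegative by (B3), and its mean is at most $\delta H$. For every $q$, its $L^q$ norm is $O(H)$ by Proposition \ref{prop:mom}(b), whose bound passes to the limit $\lambda\downarrow0$. Interpolate between $L^1$ and $L^q$ with $q$ large.
\end{proof}

\begin{proposition}\label{prop:loc}
Let $u\in\N^2$, $\rho\in(0,\mu)$, $x\in\Z^2$ and $h\ge d_\rho(x)$. Suppose that
\[\eps=h\big(|\rho_u-\rho|+\sigma_u^{-1}\big)\le c.\]
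Then $\mathcal E=F_{o,u}-F_{o+x,u}-B^\rho(o,o+x)$ satisfies
\[
\|\mathcal E\|_2\lesssim h\eps^{2/5}\qquad\text{and}\qquad\|\mathcal E\|_4\lesssim h.
\]
\end{proposition}

\begin{proof}
We may take $x\ne0$ and $h=d_\rho(x)$, so that $h\gtrsim1$. Consider two settings:
\begin{enumerate}[(i)]
\item $\Phi(y)=F_{y,u}$, with $\rho=\rho_u$ and $\eps=h/\sigma_u$;
\item $\Phi(y)=B^\lambda(y,o)$, with $\lambda\in(0,\mu)$ and $\eps=h|\lambda-\rho|>0$.
\end{enumerate}
Put $D(y)=\Phi(y)-B^\rho(y,o)$. We prove the two bounds for $D(o)-D(o+x)$ in each setting. The proposition follows by adding (i), which applies at the parameter $\rho_u$ by Lemma \ref{lem:geo}(b), and (ii) with $\lambda=\rho_u$.

Let $L=\eps^{-1/100}$, and let $\lambda_\pm$ be $\rho\pm L\eps/h$ truncated to $[0,\mu]$. Call an event \emph{rare} if its probability is at most $Ce^{-cL}$. By Markov's inequality, a quenched probability with mean at most $Ce^{-cL}$ obeys a bound of the same form off a rare event. Proposition \ref{prop:mom} and Lemma \ref{lem:geo}(b),(c) give $\|D(o)-D(o+x)\|_8\lesssim h/\eps$ in both settings. So a rare event contributes $O(h\eps)$ to the $L^4$ norm and may be discarded.

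\emph{Step 1: segments.} Let $W$ be a horizontal segment with left end $y^0$ and right end $y^1\neq y^0$, whose points satisfy $d_\rho(y-o)\lesssim Lh$. Its number $k$ of edges satisfies $k\alpha\lesssim L^2h^2$. In particular $(\mu-\rho)^{-1}\lesssim Lh$, and so $\lambda_+-\rho\le(\mu-\rho)/2$. Set
\[
G=B^{\lambda_+}(y^0,y^1)-B^{\lambda_-}(y^0,y^1).
\]
Lemma \ref{lem:two} applies with $H=CLh$ and $\delta\lesssim L^2\eps$. Taking $(p,\gamma)=(2,9/20)$ and $(4,1/5)$ gives
\begin{equation}\label{Gbound}
\|G\|_2\lesssim h\eps^{2/5},\qquad\|G\|_4\lesssim h.
\end{equation}
Write $\osc_WD=\max_WD-\min_WD$. In setting (ii), $\osc_WD\le G$ by (B3). In setting (i), all points of $W$ are $\le u$ by Lemma \ref{lem:geo}(c). Then (B3) and Lemma \ref{lem:comp} give
\[
\osc_WD\le G-\log Q_{y^1}^{\lambda_+}(\sL_{\hat u})-\log Q_{y^0}^{\lambda_-}(\sR_{\hat u}).
\]
By Lemma \ref{lem:exit}(c), the last two terms are at most $Ce^{-cL}\lesssim h\eps$ off a rare event. Hence, off a rare event, $\osc_WD$ obeys the bounds \eqref{Gbound}. The same holds for vertical segments.

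If $x_1x_2\le0$, then $o$ and $o+x$ are joined by at most two such segments, by Lemma \ref{lem:geo}(a). This finishes that case.

\emph{Step 2: time-like increments.} Now let $\{z,z'\}=\{o,o+x\}$ with $z'-z\in\N^2$. Then $\kappa h\gtrsim1$, so $\alpha,\beta\lesssim h^2$, and the values of $\Psi_1$ and $\Psi_2$ that occur vary by bounded factors over $[\lambda_-,\lambda_+]$. Put $k_1=\lceil Lh^2/\alpha\rceil$, $k_2=\lceil Lh^2/\beta\rceil$ and
\[
W=\{z'-ke_1:0\le k\le k_1\}\cup\{z'-ke_2:0\le k\le k_2\}.
\]
Step 1 applies to both arms of $W$. Let $Q$ denote $Q_{z,u}$ in setting (i) and $Q_z^\lambda$ in setting (ii). Let $X$ be the first point of the path on the row or the column of $z'$. By \eqref{pathprob},
\[
Q(X=y)=Q_z^\rho(X=y)\,e^{D(y)-D(z)}.
\]
Summing over $y\in W$ yields
\begin{equation}\label{timelike}
|D(z)-D(z')|\le\osc_WD+|\log Q(X\in W)|+|\log Q_z^\rho(X\in W)|.
\end{equation}
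The event $\{X\notin W\}$ equals $\sL_{z'-k_1e_1}\cup\sR_{z'-k_2e_2}$. By Lemma \ref{lem:exit}(b), its $Q_z^s$-probability has mean at most $Ce^{-cL}$ for each $s\in[\lambda_-,\lambda_+]$. The same holds for $Q_{z,u}$ in setting (i), by \eqref{domin} at the parameters $\lambda_\pm$ and Lemma \ref{lem:exit}(c). So the logarithms in \eqref{timelike} are $O(h\eps)$ off a rare event, which completes the proof.
\end{proof}

Read in the opposite direction, the proposition says that a Busemann increment is almost determined by nearby weights.

\begin{corollary}\label{cor:near}
Let $\rho\le\mu/2$ and $d_\rho(x)\le\delta h$ with $\delta\le c$. If $\kappa h\ge C_1$, set $X=F_{o,w(h)}-F_{o+x,w(h)}$. If $\kappa h<C_1$, then $x_2=0$, and we set $X=B^0(o,o+x)$. In both cases
\[\|B^\rho(o,o+x)-X\|_2\lesssim\delta^{7/5}h.\]
\end{corollary}

\begin{proof}
The first case follows from Proposition \ref{prop:loc} and Lemma \ref{lem:geo}(d). In the second, $\rho\asymp\kappa$ gives $\rho\,\delta h\lesssim\delta$. Thus $x_2=0$ by Lemma \ref{lem:geo}(a), and Lemma \ref{lem:two} applies with $\lambda=0$, $\lambda'=\rho$ and $H=\delta h$.
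\end{proof}

\subsection{Path fluctuations}
The next bound controls an entire initial portion of the path. A change of parameter takes the place of a union bound over crossing points.

\begin{proposition}\label{prop:hit}
Let $\rho\in(0,\mu)$, $1\le K\le\kappa h$, and $u\in\N^2$ with $\rho_u\le\rho+1/h$. Put
\[
A=\{y:\alpha y_1\le\kappa h^3,\ M_y'\le-Kh^2\}.
\]
Then for every $p\ge1$,
\[
\E Q_{o,u}(\pi\text{ meets }o+A)\lesssim K^{-p}+e^{-cK\sigma_u/h}.
\]
If $|\rho_u-\rho|\le1/h$, the same bound holds with $A=\{y:\alpha y_1\wedge\beta y_2\le\kappa h^3,\ |M_y'|\ge Kh^2\}$.
\end{proposition}

\begin{proof}
The second claim follows from the first and its transpose. Let $a=c_1K/h\le c_1\kappa$ for a small constant $c_1$, and put $\lambda=\rho+a$ and $s=\rho+2a$. We may assume that $K$ is large, so $\lambda-\rho_u\ge a/2$. By \eqref{domin} and Lemma \ref{lem:exit}(c), it suffices to prove $\E Q_0^\lambda(\pi\text{ meets }A)\lesssim K^{-p}$.

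A path from $0$ can first enter $A$ only at a point of
\[
\Gamma=\{y\ge0:\alpha y_1\le\kappa h^3,\ -Kh^2-\beta<M_y'\le-Kh^2\}.
\]
By \eqref{pathprob}, the probabilities of first entry at $y$ under $Q_0^\lambda$ and $Q_0^s$ differ by the factor $e^{B^s(0,y)-B^\lambda(0,y)}$. Therefore
\begin{equation}\label{tilt}
Q_0^\lambda(\pi\text{ meets }A)\le\max_{y\in\Gamma}e^{B^s(0,y)-B^\lambda(0,y)}.
\end{equation}
Let $y\in\Gamma$. Since $\beta\lesssim\kappa^{-2}\le h^2$, we have $|M_y'|\lesssim Kh^2$. Then \eqref{coord} and $K\le\kappa h$ give $M_y''\lesssim h^3$. For $t\in[\rho,s]$ it follows that $M_y''(t)\lesssim h^3$ and $|M_y'(t)-M_y'|\le Cah^3\le Kh^2/2$. Hence
\[
M_y(s)-M_y(\lambda)\le-c_1K^2h/2,\qquad d_\lambda(y),\ d_s(y)\lesssim\sqrt K\,h.
\]
By Proposition \ref{prop:mom}(c), outside an event of probability $O(K^{-p})$, both $|\bar B^\lambda(0,y)|$ and $|\bar B^s(0,y)|$ are at most $c_1K^2h/8$ on $\Gamma$. Then \eqref{tilt} is at most $e^{-c_1K^2h/4}\le e^{-cK}$, because $h\gtrsim1$.
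\end{proof}

\subsection{The contribution of a region to the variance}
We need an upper and a lower bound on the effect of the weights near the root.

\begin{lemma}\label{lem:infl}
Let $u\in\N^2$ and $A\subset\Z^2$.
\begin{enumerate}[\rm(a)]
\item $\|F_u-F_u^A\|_4\lesssim\sigma_u$. If $A\cap\cK_z=\varnothing$, then also $\|F_u-F_u^A\|_4\lesssim d_{\rho_u}(z)$.
\item $\Delta_AF_u\lesssim\big(1+\|F_u-F_u^A\|_4\big)\big(\E Q_{o,u}(\pi\text{ meets }A)\big)^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) follows from Proposition \ref{prop:mom}(a). For the second we may therefore assume $d_{\rho_u}(z)\le c\sigma_u$. Resampling $A$ does not affect $F_{o+z,u}$, and Propositions \ref{prop:loc} and \ref{prop:mom}(b) give
\[\|F_u-F_{o+z,u}-M_z(\rho_u)\|_4\lesssim d_{\rho_u}(z).\]

For (b), let $P=Q_{o,u}(\pi\text{ meets }A)$. Paths that avoid $A$ keep their weight, so $F_u-F_u^A\le-\log(1-P)\le2P$ when $P\le1/2$. By exchangeability and the Cauchy--Schwarz inequality,
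\[
(\Delta_AF_u)^2=2\E(F_u-F_u^A)_+^2\le8\E P+2\|F_u-F_u^A\|_4^2\,(2\E P)^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nondeg}
There is a constant $C_2$ with the following property. Let $\rho\le\mu/2$ and $h\ge C_2/\mu$. Then there are $z\ge0$ with $d_\rho(z)\lesssim h$, and a set $S$ disjoint from $\cK_z$, such that $\Xi=\Pi_SB^\rho(o,o+z)$ satisfies $\|\Xi\|_2\gtrsim h$. They can be chosen as follows.
\begin{enumerate}[\rm(i)]
\item If $\kappa h\ge C_1$, then $z=w(h)$ and $S=\{y:1\le y_2\le z_2\}$.
\item If $\kappa h<C_1$, then $z=ke_1$ with $k\alpha\le h^2$, and $S=\{o+ie_1:0\le i<k\}$.
\end{enumerate}
Moreover, if $u\in\N^2$ and $\eps=h(|\rho_u-\rho|+\sigma_u^{-1})\le c$, then
\begin{equation}\label{shared}
\|\Pi_SF_u-\Xi\|_2\lesssim h\eps^{2/5}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta$ be a small constant, $k=\lfloor\delta^2h^2/\alpha\rfloor$ and $x=ke_1$. Since $\alpha\asymp\mu^{-2}$, we have $k\ge1$ if $C_2$ is large in terms of $\delta$. Define $z$ and $S$ as in the statement. By (B2), the standard deviation of $B^\rho(o,o+x)$ is $\sqrt{k\alpha}\ge\delta h/2$. By Corollary \ref{cor:near}, this variable is within $C\delta^{7/5}h$, in $L^2$, of a function of the weights in $S$. For small $\delta$ we obtain
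\[
\|\Pi_SB^\rho(o,o+x)\|_2\ge\delta h/4.
\]
This settles case (ii). In case (i), write
\[
B^\rho(o,o+x)=B^\rho(o,o+z)-B^\rho(o+x,o+x+z)+B^\rho(o+z,o+z+x).
\]
The last term is independent of the weights in $S$. The strip $S$ is invariant under horizontal shifts, so the projections of the first two terms have the same norm. Thus $2\|\Xi\|_2\ge\delta h/4$.

Finally, $\Pi_SF_{o+z,u}=0$, so \eqref{shared} follows from Proposition \ref{prop:loc}.
\end{proof}

\begin{proposition}\label{prop:varB}
For all $\rho\in(0,\mu)$ and $x\in\Z^2$, we have $\Var B^\rho(o,o+x)\asymp d_\rho(x)^2$.
\end{proposition}

\begin{proof}
The upper bound is in Proposition \ref{prop:mom}(b). If $x_1x_2\le0$, the variance equals $|M_x'|\asymp d_\rho(x)^2$. By symmetry we may now assume $x\in\N^2$ and $\rho\le\mu/2$.

We first use the variance computation of \cite{Se}. Write $B=B^\rho(o,o+x)$ as in \eqref{bdry}, and let $\Sigma=\sum_{k<x_1}\log I_k$. Then $B-\Sigma$ is a sum of $x_2$ vertical increments along one column, and $\Cov(B,\Sigma)\ge0$ by the FKG inequality. So $\beta x_2=\Var(B-\Sigma)\le\Var B+\alpha x_1$. Together with the transpose, this gives $\Var B\ge|M_x'|$.

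It remains to treat the case $|M_x'|\le cH^2$, where $H^3=M_x''$. Since $\kappa H\gtrsim1$, \eqref{coord} gives $\alpha x_1,\beta x_2\ge\kappa H^3/2$. Let $h=\eps H$ for a small constant $\eps$. If $h\ge C_2/\mu$, the point $z$ of Proposition \ref{prop:nondeg} satisfies $z\le x$, again by \eqref{coord}. Then $\Pi_SB=\Xi$, so $\Var B\gtrsim h^2$. If $h<C_2/\mu$, we use that $B-\log Y_o$ is independent of $Y_o$, which gives $\Var B\ge\Psi_1(\mu)\gtrsim h^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:cov}}\label{sec:cov}
From now on we write
\[
\theta=|\rho_u-\rho_v|,\qquad\eta=\theta+\sigma_u^{-1}+\sigma_v^{-1}.
\]

\subsection{Covariance lower bound}
Both free energies increase in the weights. The FKG inequality, applied conditionally on the weights in a set $S$, gives
\begin{equation}\label{fkg}
\Cov(F_u,F_v)\ge\E[\Pi_SF_u\cdot\Pi_SF_v].
\end{equation}
By transposition assume $\rho=\rho_u\le\mu/2$. Let $h=\eps/\eta$ for a small constant $\eps$. If $h\ge C_2/\mu$, take $S$ and $\Xi$ from Proposition \ref{prop:nondeg}. By \eqref{shared}, both projections in \eqref{fkg} are within $\|\Xi\|_2/10$ of $\Xi$. Hence
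\[\Cov(F_u,F_v)\ge\|\Xi\|_2^2/2\gtrsim\eta^{-2}.\]
If $h<C_2/\mu$, take $S=\{o\}$ to get $\Cov(F_u,F_v)\ge\Psi_1(\mu)\gtrsim\eta^{-2}$.

\subsection{Separation of the two polymers}
In this subsection assume $\rho_u<\rho_v$, and evaluate $\alpha,\beta,\kappa$ at $\rho=(\rho_u+\rho_v)/2$. Since $\rho\wedge(\mu-\rho)\ge\theta/2$, we have $\kappa\gtrsim\theta$. For $j\ge0$ put $h_j=2^j/\theta$ and
\[
R_j=o+\{y\ge0:\alpha y_1<\kappa h_j^3,\ \beta y_2<\kappa h_j^3\}.
\]
These boxes depend on $u$ and $v$ only through their directions. We show that the first few boxes carry almost all of the covariance. The shift $k$ below is needed only in Section \ref{sec:asy}.

\begin{proposition}\label{prop:sep}
Let $j,k\ge0$ and $p\ge1$. Set $F=F_{o+ke_1,u+ke_1}$ and $G=F_v$.
\begin{enumerate}[\rm(a)]
\item There are $z,z'\ge0$, depending only on $\rho_u,\rho_v$ and $j$, such that $\cK_z$ and $\cK_{z'}$ are disjoint from $R_j$ and $d_{\rho_u}(z),\,d_{\rho_v}(z')\lesssim4^j/\theta$.
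\item We have $\|\Pi_{R_j}F\|_2,\ \|\Pi_{R_j}G\|_2\lesssim4^j/\theta$, and
\[
\big|\Cov(F,G)-\E[\Pi_{R_j}F\cdot\Pi_{R_j}G]\big|\lesssim2^{-pj}\theta^{-2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha_u,\beta_u,\kappa_u$ be the values at $\rho_u$. Then $\alpha_u\le\alpha$, $\beta_u\ge\beta$ and $\kappa_u\lesssim\kappa$.

(a) Since $\alpha\lesssim\kappa^{-2}\lesssim\kappa h_j^3$, the number $m$ of columns of $R_j$ satisfies $m\alpha\lesssim\kappa h_j^3$. If $\rho\wedge(\mu-\rho)\le\theta$, take $z=me_1$, for which $d_{\rho_u}(z)^2\lesssim\theta h_j^3=8^j\theta^{-2}$. Otherwise $\kappa_u\asymp\kappa$. We then take $z=w(H)$, formed at the parameter $\rho_u$ with $\kappa_uH^3=m\alpha_u$. This point has $z_1=m$ and $d_{\rho_u}(z)\lesssim H\lesssim h_j$. Transposition gives $z'$.

(b) By (a) and Lemma \ref{lem:infl}(a),
\begin{equation}\label{boxinfl}
\|F-F^A\|_4,\ \|G-G^A\|_4\lesssim4^j/\theta\qquad\text{for all }A\subset R_j.
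\end{equation}
With \eqref{resamp}, this proves the first claim. For $i\ge1$, split $R_i\setminus R_{i-1}$ into the part $A_i^-$ where $M_{y-o}'\le0$ and the remainder $A_i^+$. We claim that, for every $q\geq 1$,
\begin{equation}\label{wrongside}
\Delta_{A_i^-}F+\Delta_{A_i^+}G\lesssim2^{-qi}/\theta.
\end{equation}
By transposition it is enough to bound the first term.

Let $o+y\in A_i^-$. Then $\beta y_2\ge\kappa h_i^3/8$. Put $\rho'=\rho-\theta/4$. The quantities $\alpha,\beta,\kappa$ and $M_y''$ vary by bounded factors over $[\rho',\rho]$. Using $\theta\lesssim\kappa$ and \eqref{coord}, we get
\[
-M_y'(\rho')\ge|M_y'|+c\theta M_y''\gtrsim\frac\theta\kappa\big(|M_y'|+\kappa M_y''\big)\ge\frac\theta\kappa\,\beta y_2\gtrsim2^ih_i^2.
\]
So $y$, and hence also $y-ke_1$, lies in the first set of Proposition \ref{prop:hit}, formed at the parameter $\rho'$ with $h=Ch_i$ and $K=c2^i$. Next, $\Delta_{A_i^-}F=0$ unless some such $y$ has $y_2\le u_2$. In that case
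\[
\kappa h_i^3/8\le\beta_uu_2=\kappa_u\sigma_u^3\lesssim\kappa\sigma_u^3,
\]
so $h\lesssim\sigma_u$. Proposition \ref{prop:hit} now shows that the path of $F$ meets $A_i^-$ with annealed probability $O(2^{-qi})$ for every $q$. (This is trivial for the boundedly many $i$ with $K<1$.) Lemma \ref{lem:infl}(b) and \eqref{boxinfl} give \eqref{wrongside}.

Reveal the weights in the order $R_j,A_{j+1}^-,A_{j+1}^+,A_{j+2}^-,\dots$ By orthogonality of martingale increments and \eqref{resamp},
\[
\big|\Cov(F,G)-\E[\Pi_{R_j}F\cdot\Pi_{R_j}G]\big|
\le\sum_{i>j}\big(\Delta_{A_i^-}F\cdot\Delta_{A_i^-}G+\Delta_{A_i^+}F\cdot\Delta_{A_i^+}G\big).
\]
In each product, bound one factor by \eqref{wrongside} with $q=p+2$ and the other by \eqref{boxinfl}.
\end{proof}

\subsection{Covariance upper bound}
Proposition \ref{prop:sep} with $j=k=0$ gives $\Cov(F_u,F_v)\lesssim\theta^{-2}$ whenever $\theta>0$. Label the endpoints so that $\sigma_u\le\sigma_v$. If $\theta\sigma_u\ge c$, then $\eta\asymp\theta$ and we are done. Otherwise $\eta\asymp\sigma_u^{-1}$, and $d_{\rho_v}(u)\lesssim\sigma_u$ by Lemma \ref{lem:geo}(b). The variable $F_u$ depends only on the weights in $A=\{y:o\le y\le u\}$, which is disjoint from $\cK_u$. Lemma \ref{lem:infl}(a) gives
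\[
\Cov(F_u,F_v)\le\sqrt{\Var F_u}\;\Delta_AF_v\lesssim\sigma_u^2.
\]
This completes the proof of Theorem \ref{thm:cov}.\qed

\section{Proof of Theorem \ref{thm:close}}\label{sec:close}
Let $\rho=\rho_u$ and $\sigma=\sigma_u$. We may assume that $u\ne v$ and, by transposition, that $\rho\le\mu/2$.

\subsection{Nearby endpoints}\label{sec:nearby}
Put $x=u-v$ and $\eps=d_\rho(x)/\sigma$, and suppose that $\eps$ is small. By \eqref{refl}, we may replace $(F_u,F_v)$ with $(F_u,F_u-D)$, where $D=F_{o,u}-F_{o+x,u}$. Propositions \ref{prop:loc} and \ref{prop:varB} give
\begin{equation}\label{varD}
\Var D=\big(1+O(\eps^{2/5})\big)\Var B^\rho(u,v)\asymp\eps^2\sigma^2.
\end{equation}
Apply Corollary \ref{cor:near} with $\delta=\sqrt\eps$ and $h=\sqrt\eps\,\sigma$. Together with Proposition \ref{prop:loc}, it gives a variable $X$ with $\|D-X\|_2\lesssim\eps^{6/5}\sigma$. This $X$ depends only on weights outside $\cK_z$, where $z=w(h)$ in the first case of the corollary and $z=|x_1|e_1$ in the second. In both cases $d_\rho(z)\lesssim h$. By \eqref{resamp} and Lemma \ref{lem:infl}(a), $|\Cov(X,F_u)|\lesssim\eps\sigma h$. Therefore
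\[
|\Cov(D,F_u)|\lesssim\eps^{6/5}\sigma^2.
\]
Since $\Var F_u\asymp\sigma^2$, \eqref{varD} also gives $\Var F_v=(1+O(\eps))\Var F_u$. Hence
\[
1-\Corr(F_u,F_v)^2=\frac{\Var D-\Cov(D,F_u)^2/\Var F_u}{\Var F_v}
=\big(1+O(\eps^{2/5})\big)\frac{\Var B^\rho(u,v)}{\Var F_u}.
\]
The right side is of order $\eps^2$ and the correlation is positive, so $1+\Corr(F_u,F_v)=2-O(\eps^2)$. This proves Theorem \ref{thm:asy}(c). It also proves Theorem \ref{thm:close} when $d_\rho(v-u)\le\eps_0\sigma$, for a constant $\eps_0$ that we now fix.

\subsection{Distant endpoints}
Let $d_\rho(v-u)>\eps_0\sigma$. The upper bound holds because the correlation is positive. We must show that $1-\Corr(F_u,F_v)\gtrsim1$, and may assume that the correlation is at least $1/2$. Theorem \ref{thm:cov} then gives $\eta^2\sigma_u\sigma_v\lesssim1$, so $\sigma_v\asymp\sigma$ and $\eta\lesssim1/\sigma$.

By \eqref{refl}, we may work with $F=F_{a,u}$ and $G=F_{b,u}$, where $\{a,b\}=\{o,o+u-v\}$. Each is a translate of $F_u$ or $F_v$, and we are free to choose which root is called $a$. For every set $A$, \eqref{resamp} gives
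\begin{equation}\label{test}
2\sqrt{2(1-\Corr(F,G))}\ge\Delta_A\Big(\frac F{\sqrt{\Var F}}-\frac G{\sqrt{\Var G}}\Big)\ge\frac{c\,\Delta_AF-C\Delta_AG}{\sigma}.
\end{equation}
We find a set near $a$ that affects $F$ much more than $G$. Let $\eps$ be a constant that is small in terms of $\eps_0$. Implicit constants below do not depend on $\eps$.

\emph{Case 1: $\kappa\sigma\ge\eps^{-3}$.} Name the roots so that $M_{b-a}''\ge0$. Put $h=\eps\sigma$ and $K=1/\eps$, so that $\kappa h\ge K^2$. Let $S$ be the strip of Proposition \ref{prop:nondeg}(i), translated by $a-o$. By \eqref{shared}, $\Delta_SF\gtrsim\eps\sigma$. Define
\[
A=\{y\in S:y\ge a,\ |M_{y-a}'|\le Kh^2\}.
\]
Every $y\in S$ has $\beta(y_2-a_2)\le\kappa h^3$. By Proposition \ref{prop:hit}, the path from $a$ meets $S\setminus A$ with annealed probability $O(\eps^8)$. Lemma \ref{lem:infl} gives $\Delta_{S\setminus A}F\lesssim\eps^2\sigma$, and so $\Delta_AF\gtrsim\eps\sigma$ by \eqref{resamp}.

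For $y\in A$, \eqref{coord} gives $M_{y-a}''\le h^3+Kh^2/\kappa\le2h^3$. Suppose that also $y\ge b$. Then $M_{b-a}''$ and $M_{y-b}''$ both lie in $[0,2h^3]$. Since $d_\rho(b-a)>\eps_0\sigma$, it follows that $|M_{b-a}'|\ge\eps_0^2\sigma^2/4$. Hence
\[
|M_{y-b}'|\ge\eps_0^2\sigma^2/4-\eps\sigma^2\ge K(2h)^2,\qquad
\alpha(y_1-b_1)\wedge\beta(y_2-b_2)\le\kappa M_{y-b}''\le\kappa(2h)^3.
\]
By Proposition \ref{prop:hit} at the scale $2h$, the path from $b$ meets $A$ with annealed probability $O(\eps^8)$. Thus $\Delta_AG\lesssim\eps^2\sigma$. For small $\eps$, the right side of \eqref{test} is at least $c\eps$.

\emph{Case 2: $\kappa\sigma<\eps^{-3}$.} Name the roots so that either $a_2<b_2$, or $a_2=b_2$ and $a_1<b_1$. Put $h=\eps^4\sigma$, so that $\kappa h<C_1$. If $h\ge C_2/\mu$, let $A$ be the segment of Proposition \ref{prop:nondeg}(ii), translated by $a-o$. Otherwise let $A=\{a\}$. We have $\Delta_AF\gtrsim h$, by \eqref{shared} in the first case and by $\Delta_AF=\sqrt{2\Psi_1(\mu)}$ in the second.

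No point of $A$ is $\ge b$. This is clear if $a_2<b_2$. If $a_2=b_2$, it follows from $\alpha(b_1-a_1)\ge c\eps_0^2\sigma^2\ge h^2$. Hence $\Delta_AG=0$, and the right side of \eqref{test} is at least $c\eps^4$. This completes the proof of Theorem \ref{thm:close}.\qed

\section{Proofs of Theorem \ref{thm:asy} and Corollary \ref{cor:diag}}\label{sec:asy}
Part (c) of the theorem was proved in Section \ref{sec:nearby}.

\subsection{Sending an endpoint to infinity}
For $n\in\N$ we have $\rho_{nv}=\rho_v$ and $\sigma_{nv}=n^{1/3}\sigma_v$.

\begin{proposition}\label{prop:far}
If $\delta=(\eta\sigma_v)^{-1}\le c$, then for all $n\in\N$,
\[
|\Cov(F_u,F_v)-\Cov(F_u,F_{nv})|\lesssim\eta^{-2}\delta^{1/3}.
\]
\end{proposition}

\begin{proof}
The hypothesis gives $\eta\asymp\theta+\sigma_u^{-1}$. Suppose first that $\theta\sigma_u\le c$. Then $d_{\rho_v}(u)\lesssim\sigma_u\asymp\eta^{-1}$. Since $F_{\hat u,nv}$ is independent of $F_u$,
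\begin{equation}\label{covinc}
\Cov(F_u,F_{nv})=\Cov(F_u,F_{o,nv}-F_{\hat u,nv}).
\end{equation}
By Proposition \ref{prop:loc}, this is within $C\eta^{-2}\delta^{2/5}$ of $\Cov(F_u,B^{\rho_v}(o,\hat u))$ for every $n\ge1$.

Otherwise $\eta\asymp\theta$, and by transposition we may assume $\rho_u<\rho_v$. Choose $j$ with $2^j\asymp\delta^{-1/100}$, and take $R_j$ and $z'$ from Proposition \ref{prop:sep}. They are the same for all the pairs $(u,nv)$. Since $\Pi_{R_j}F_{o+z',nv}=0$, Proposition \ref{prop:loc} gives
\[
\|\Pi_{R_j}F_{nv}-\Pi_{R_j}B^{\rho_v}(o,o+z')\|_2\lesssim4^j\theta^{-1}(4^j\delta)^{2/5}.
\]
By Proposition \ref{prop:sep}(b) with $p=100$, the covariance $\Cov(F_u,F_{nv})$ differs from a number independent of $n$ by at most
\[
C\theta^{-2}\big(16^j(4^j\delta)^{2/5}+2^{-100j}\big)\lesssim\theta^{-2}\delta^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}(b)]
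For any fixed $u$ and $v$, the identity \eqref{covinc} holds for large $n$. By Proposition \ref{prop:loc}, its right side tends to $\Cov(F_u,B^{\rho_v}(o,\hat u))$. Now apply Proposition \ref{prop:far}, using $\delta\le\sigma_u/\sigma_v$ and $\Cov(F_u,F_v)\asymp\eta^{-2}$.
\end{proof}

\subsection{The limit in two different directions}

\begin{proposition}\label{prop:tri}
If $\rho_u<\rho_v$, then $\Cov(F_{nu},F_{nv})\to\Psi_1(\theta)$ as $n\to\infty$.
\end{proposition}

\begin{proof}
For fixed $k\ge1$, Proposition \ref{prop:loc} gives
\[
\Cov\big(F_{o,nu}-F_{o+ke_1,nu},\ F_{o,nv}-F_{o-ke_1,nv}\big)
\longrightarrow b_k:=\Cov\big(B^{\rho_u}(0,ke_1),B^{\rho_v}(0,-ke_1)\big).
\]
Expanding the left side yields $\Cov(F_{nu},F_{nv})$ and three more covariances. After a translation, each of the three has the form treated in Proposition \ref{prop:sep}, with shift $k$ or $2k$ and with characteristic parameters that converge to $\rho_u$ and $\rho_v$. Given $j$, for all large $k$ and then all large $n$, the corresponding box $R_j$ has at most $k$ columns. Then $\Pi_{R_j}F=0$, so each of the three terms is $O(2^{-j}\theta^{-2})$. It therefore suffices to prove that $b_k\to\Psi_1(\theta)$.

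Use (B4) with $(\lambda,\lambda')=(\rho_u,\rho_v)$. Since the $U_i$ are independent of the $V_i$,
\[
b_k=\Cov\Big(\sum_{i=0}^{k-1}\log U_i,\ \log T_0-\log T_{-k}\Big).
\]
Put $W_i=V_i^{-1}+T_{i+1}^{-1}$. The recursion $T_i=U_i(1+T_{i+1}/V_i)$ reads
\[\log U_i=\log T_i-\log T_{i+1}-\log W_i.\]
The variables $V_i^{-1}$ and $T_{i+1}^{-1}$ are independent gamma variables of rate one, so their sum $W_i$ is independent of their ratio. For $l\le i$, the variable $T_l$ is a function of that ratio, of $(U_m)_{m\le i}$ and of $(V_m)_{m<i}$. Hence $W_i$ is independent of $(T_0,T_{-k})$ for $i\ge0$. With $g(k)=\Cov(\log T_0,\log T_k)$, we obtain
\[
b_k=\Cov(\log T_0-\log T_k,\ \log T_0-\log T_{-k})=g(0)-2g(k)+g(2k).
\]
The sequence $(\log T_i)$ is a square-integrable stationary function of an i.i.d.\ sequence, so $g(k)\to0$. Finally, $g(0)=\Psi_1(\theta)$ because $T_0\sim\iG(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}(a)]
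Here $\eta\asymp\theta$, and this remains true when either endpoint is multiplied by $n$. Two applications of Proposition \ref{prop:far} give
\[|\Cov(F_u,F_v)-\Cov(F_{nu},F_{nv})|\lesssim\theta^{-2}\eps^{1/3}.\]
Let $n\to\infty$, and use Proposition \ref{prop:tri} and $\Psi_1(\theta)\ge\theta^{-2}$.
\end{proof}

\subsection{The constants on the diagonal}

\begin{proof}[Proof of Corollary \ref{cor:diag}]
Let $\rho=\mu/2$, $u=(r,r)$, $s_r=(r|\Psi_2(\rho)|)^{1/3}$ and $\ell_r=2s_r^2/\Psi_1(\rho)$. We use the following scaling limit \cite{AH,ZX}. After linear interpolation, as $r\to\infty$,
\begin{equation}\label{airy}
s_r^{-1}\big(F_{(r+t\ell_r,r)}+(2r+t\ell_r)\Psi_0(\rho)\big)\Longrightarrow\mathcal A(t)-t^2
\end{equation}
in the topology of uniform convergence on compact sets.

Let $B=B^\rho(o,\hat u)$ and $k=\lfloor L\ell_r\rfloor$. By \eqref{pathprob},
\[
\sum_{|i-r-1|\le k}\exp\big\{F_{(i,r)}+B^\rho((i,r+1),\hat u)\big\}
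=e^B\big(1-Q_o^\rho(\sL_{\hat u-ke_1}\cup\sR_{\hat u+(k+1)e_1})\big).
\]
Lemma \ref{lem:exit}(a) and its transpose, with $|s-\rho|=c/\sigma_u$, bound the mean of the quenched probability by $Ce^{-cL}$. The logarithm of the sum differs from its largest exponent by $O(\log r)$. The Busemann terms form a random walk that is independent of the free energies $F_{(i,r)}$. In the scaling of \eqref{airy}, the centered walk converges to $\sqrt2\,\mathcal B$ by Donsker's theorem. Letting $r\to\infty$ and then $L\to\infty$, we obtain
\[
s_r^{-1}\big(F_u-M_u(\rho),\ B-M_u(\rho)\big)\Longrightarrow(\chi,\zeta).
\]
Second moments converge too, by Proposition \ref{prop:mom}. Thus
\[
s_r^{-2}\Var F_u\to\Var\chi,\qquad s_r^{-2}\Cov(F_u,B)\to\Cov(\chi,\zeta),\qquad s_r^{-2}\Var B\to\Var\zeta.
\]
Insert these limits into Theorem \ref{thm:asy}(b) and (c), using the last one with $N-r$ in place of $r$. The constants are positive by Theorems \ref{thm:cov} and \ref{thm:close}.
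\end{proof}

\appendix
\section{Proofs of the estimates of Section \ref{sec:prelim}}\label{app}

\subsection{Exit point bounds}
We use the generating function method of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}; see \cite{LS} for its use at positive temperature. Fix $u\in\N^2$ and $s,t\in(0,\mu)$. Let $Z(s,t)=Z^{\sL}(s)+Z^{\sR}(t)$ be the sum in \eqref{bdry} with $y=o$, formed from independent boundary weights $I_k\sim\iG(\mu-s)$ and $J_k\sim\iG(t)$. Couple these weights monotonically in their parameters. We have
\begin{equation}\label{ejs}
\E\big[Z(s,t)^{t-s}\big]=\Big(\frac{\Gamma(\mu-t)}{\Gamma(\mu-s)}\Big)^{u_1}\Big(\frac{\Gamma(s)}{\Gamma(t)}\Big)^{u_2}=\exp\int_s^tM_u(\lambda)\,d\lambda.
\end{equation}
Indeed, let $\mathcal I=\prod_{k<u_1}I_k$. Tilting by $\mathcal I^{t-s}$ changes the parameter $s$ to $t$ and produces the first factor. After the tilt, $Z/\mathcal I$ has the law of $e^{B^t(o,o+u_2e_2)}$, whose moment of order $t-s$ is the second factor by (B2).

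\begin{proof}[Proof of Lemma \ref{lem:exit}]
(a) If $w_1\le x_1$ the event is empty, and if $M_{w-x}'(s)\ge0$ the bound is trivial. So assume $x=o$ and $w=\hat u$, with $u\in\N^2$ and $M_u'(s)<0$. Let $a=(s-\lambda)/2$ and $P=Q_o^\lambda(\sL_{\hat u})$. In the monotone coupling,
\[
P=\frac{Z^{\sL}(\lambda)}{Z(\lambda,\lambda)}\le\frac{Z^{\sL}(\lambda+a)}{Z(\lambda+a,\lambda)}\le\frac{Z(\lambda+a,s)}{Z(\lambda+a,\lambda)}.
\]
By the Cauchy--Schwarz inequality, \eqref{ejs} and the convexity of $M_u$,
\[
\E P^{a/2}\le\exp\Big\{\frac12\int_\lambda^{\lambda+a}\big(M_u(t+a)-M_u(t)\big)\,dt\Big\}\le e^{a^2M_u'(s)/2}.
\]
With $q=1\vee\mu_0$ we have $(\E P)^q\le\E P^q\le\E P^{a/2}$, which proves (a).

(b) Take $s=\lambda+c/h$. By Lemma \ref{lem:geo}(a),(b), we have $s<\mu$ and $M_{w-x-ke_1}'(s)\le(C-L)h^2$. Apply (a).

(c) We may assume that $\lambda>0$ and that $L$ is large. The point $w=\hat u-y$ satisfies \eqref{aligned} with $\rho=\rho_u$ and $H=\sigma_u$. For $s=\rho_w-c/\sigma_w$ we have $M_w'(s)\le-c'\sigma_u^2$ and $s-\lambda\ge L/(2\sigma_u)$. Apply (a).
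\end{proof}

We also record an exponential moment. Let $a=c/d_\rho(u)$, so that $a\le1$ and $\rho\pm a\in(0,\mu)$. Since
\[Z(\rho,\rho)^a\le Z(\rho,\rho+a)^a+Z(\rho-a,\rho)^a,\]
the identity \eqref{ejs} and Lemma \ref{lem:geo}(b) give
\begin{equation}\label{expmom}
\E\exp\big\{c\,\bar B^\rho(o,\hat u)/d_\rho(u)\big\}\le C\qquad\text{for all }u\in\N^2,\ \rho\in(0,\mu).
\end{equation}

\subsection{Monotonicity for the polymer model}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
This is the standard path-crossing argument. Let $w=u-ke_1$ with $k\ge0$. Any paths $y\to u$ and $y'\to w$ intersect. Exchanging their tails at the first intersection gives $Z_{y,u}Z_{y',w}\le Z_{y,w}Z_{y',u}$. For $w=u-ke_2$ the inequality is reversed. Summing against the boundary weights in \eqref{bdry}, we get
\begin{equation}\label{cross}
\frac{Z_y^{\sR}}{Z_{y'}^{\sR}}\le\frac{Z_{y,u}}{Z_{y',u}}\le\frac{Z_y^{\sL}}{Z_{y'}^{\sL}}.
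\end{equation}
With \eqref{bdry}, this implies \eqref{sandwich} and the monotonicity of $Q_y^\lambda(\sL_{\hat u})$. The case $\lambda=0$ follows by keeping only the paths through $y'$.

Condition $Q_y^\lambda$ on $\sL_{\hat u}$. At a site $z$ with $z+e_1\le u$, the conditioned chain takes an $e_1$-step with probability $Y_zZ_{z+e_1}^{\sL}/Z_z^{\sL}$. By \eqref{cross}, this is at most the corresponding probability under $Q_{y,u}$. At sites $z\le u$ with $z_1=u_1$, neither chain takes an $e_1$-step. So the two chains can be coupled in such a way that the conditioned one stays weakly to the left on each antidiagonal. Hence the left side of \eqref{domin} is at most $Q_y^\lambda(\pi\text{ meets }A\mid\sL_{\hat u})$, which is at most the right side.
\end{proof}

\subsection{Moments of the free energy}
We use Borell's lemma \cite{Bo} in the following form. If $X$ has a log-concave density on $\mathbb R$ and $\pb(|X-m|\le t)\ge2/3$, then $\|X-m\|_p\le C_pt$.

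The lemma applies to $F_u$. By \cite[Theorems 3.1 and 3.2 and Corollary 3.3]{OSZ}, geometric RSK maps the weights $\{Y_y\}_{o\le y\le u}$ to a positive array $(t_{ij})$ with $t_{u_1u_2}=Z_{o,u}$. The density of $(\log t_{ij})$ is proportional to
\[
\exp\Big\{\Lambda(\log t)-\frac1{t_{11}}-\sum_{i,j}\frac{t_{i-1,j}+t_{i,j-1}}{t_{ij}}\Big\},
\]
where $\Lambda$ is linear and entries outside the array are zero. This density is log-concave in the variables $\log t_{ij}$. By Pr\'ekopa's theorem \cite{Pr}, so is the marginal density of $F_u$.

\begin{proof}[Proof of Proposition \ref{prop:mom}]
(a) Let $\rho=\rho_u$, $\sigma=\sigma_u$ and $B=B^\rho(o,\hat u)$. By Borell's lemma it suffices to show that $|F_u-M_u(\rho)|\le C\sigma$ with probability at least $2/3$. From \eqref{expmom} and $\E B=M_u(\rho)$ we get $\E|B-M_u(\rho)|\lesssim\sigma$. By \eqref{bdry}, $F_u\le B-\log I_0$, and $\E|\log I_0|\lesssim(\mu-\rho)^{-1}\lesssim\sigma$. So it remains to prove that $B-F_u\le C\sigma$ with probability at least $0.9$. We use a random walk comparison, as in \cite[Section 8]{BSS}.

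Fix a large constant $L$, and put $k_1=\lceil L\sigma^2/\alpha\rceil$ and $k_2=\lceil L\sigma^2/\beta\rceil$. By Lemma \ref{lem:exit}(b), with probability at least $0.99$, the terms $k<k_1$ of $Z_o^{\sL}$ and $k<k_2$ of $Z_o^{\sR}$ add up to at least $e^B/2$. On this event,
\[
B-F_u\le\log(2k_1+2k_2)+\max\{\Theta_1,\Theta_2\},\qquad
\Theta_1=\max_{0\le k<k_1\wedge u_1}\Big\{F_{u-ke_1}-F_u+\sum_{l=0}^k\log I_l\Big\},
\]
where $\Theta_2$ is the transposed quantity. The logarithm is at most $C_L\sigma$, since $\alpha,\beta,\sigma\gtrsim1$.

Let $\lambda=(\rho-L/\sigma)\vee0$. By \eqref{refl}, the differences $F_{u-ke_1}-F_u$ have the joint law of $F_{o+ke_1,u}-F_{o,u}$. By \eqref{sandwich} and Lemma \ref{lem:exit}(c), with probability at least $0.99$ the latter are at most $\log2-B^\lambda(o,o+ke_1)$ for all $k<u_1$. The random walks $\sum_l\log I_l$ and $B^\lambda(o,o+ke_1)$ have step variances at most $\alpha$, and their mean steps differ by at most $\alpha L/\sigma$. Also $k_1\alpha\lesssim L\sigma^2$. Kolmogorov's maximal inequality, together with the bound on $\E|\log I_0|$ for the one extra step, gives $\Theta_1\le C_L\sigma$ with probability at least $0.98$. The same holds for $\Theta_2$, and (a) follows.

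(b) If $x_1x_2\le0$, then $\bar B^\rho(0,x)$ is a sum of independent log-concave variables with total variance $|M_x'|$. Chebyshev's inequality and Borell's lemma give the bound.

Otherwise we may take $x\in\N^2$. Define $H$ by $\kappa H^3=\alpha x_1\wedge\beta x_2$, so that $H\le d_\rho(x)$, and let $w=w(H)$. The vector $x-w$ lies on an axis and $d_\rho(x-w)\lesssim d_\rho(x)$. So it is enough to bound $\bar B^\rho(o,\hat w)$, and we may assume $w\in\N^2$. Its upper tail is controlled by \eqref{expmom}. For the lower tail, \eqref{bdry} and \eqref{aligned} give
\[
\bar B^\rho(o,\hat w)\ge F_w-M_w(\rho_w)+\log I_0-CH.
\]
Now use (a) and $\|\log I_0\|_p\lesssim(\mu-\rho)^{-1}\lesssim d_\rho(x)$.

(c) The map $y\mapsto(M_y',M_y'')$ embeds $(\Z^2,d_\rho)$ isometrically in the plane with the metric $|\cdot|^{1/2}+|\cdot|^{1/3}$. Hence $\{y:d_\rho(y)\le H\}$ is covered by $C(H/t)^5$ balls of radius $t\le2H$. By (b) and the chaining inequality \cite[Corollary 2.2.5]{VW}, for $p>5$ the $L^p$ norm of the maximum is at most
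\[C\int_0^{2H}(H/t)^{5/p}\,dt\lesssim H.\]
Smaller values of $p$ follow by Jensen's inequality.
\end{proof}

\end{document}
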